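\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\inv}{{\sf inv}}
\newcommand{\run}{{\sf run}}

\title[Spherical Schubert varieties by Gaussian elimination]
{Spherical Schubert varieties in $GL_n/P$\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a standard Levi subgroup $L$ of $GL_n$ preserves a Schubert variety in $GL_n/P$. Min showed that a Borel subgroup of $L$ has a dense orbit there exactly when an associated word avoids twenty-three patterns. The original argument goes through Demazure modules, Lakshmibai-Seshadri paths and the Hodges--Lakshmibai classification for Grassmannians. We give a short proof that uses none of these and quotes no other classification. A coordinate chart replaces the Schubert variety by a space of block matrices indexed by a weighted graph. A dimension count then excludes the patterns. In all remaining cases, the dense orbit is found by removing the leaves of the graph one at a time with Gaussian elimination.
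\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

The purpose of this paper is to give an elementary proof of J.~Min's classification \cite{Min} of the Schubert varieties in $GL_n(\C)/P$ that are spherical for a Levi subgroup. Three special cases were known before Min's work. P.~Karuppuchamy \cite{Kar} settled the toric case, and R.~Hodges and V.~Lakshmibai \cite{HL} settled the case of Grassmannians. For complete flags, the problem was raised by Hodges and A.~Yong \cite{HY}. It was solved by Y.~Gao, Hodges and Yong \cite{GHY1,GHY2} and by M.~B.~Can and P.~Saha \cite{CS}.

Min detects sphericality through multiplicities in all the Demazure modules attached to the variety. We look for the dense orbit itself. In suitable coordinates this is a question about row and column operations on a few matrices, and the twenty-three patterns turn out to describe just four obstructions in a graph.

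\subsection{Background}

Throughout, $G=GL_n(\C)$, $B$ is the group of upper triangular matrices, and $W=S_n$. A permutation $v$ is identified with the matrix sending $e_k$ to $e_{v(k)}$. Fix $I,J\subseteq[n-1]$, and for $j\in[n]$ put
\[
a_j:=1+\bigl|[j-1]-I\bigr|,\qquad b_j:=1+\bigl|[j-1]-J\bigr|.
\]
The \textbf{parabolic subgroup} $P_I$ consists of the $g\in G$ with $g_{jk}=0$ for $a_j>a_k$. Its \textbf{Levi subgroup} $L_I$ consists of those with $g_{jk}=0$ for $a_j\neq a_k$, and $W_I:=W\cap L_I$. The groups $P_J$, $L_J$, $W_J$ are defined in the same way from the $b_j$.

Let $u$ and $w$ be the shortest and the longest element of a double coset in $W_I\backslash W/W_J$. The \textbf{Schubert variety} $X(wW_J)$ is the closure of $BwP_J/P_J$. By the Bruhat decomposition \cite{Borel}, the irreducible variety $P_IuP_J$ is the union of the cells $BvB$ with $v\in W_IuW_J$. The cell $BwB$ has the largest dimension among these, so
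\begin{equation}\label{eq:closure}
X(wW_J)=\overline{P_IuP_J/P_J}.
\end{equation}
In particular, $L_I$ acts on $X(wW_J)$.

A normal variety acted on by a connected reductive group is \textbf{spherical} if some Borel subgroup, equivalently every one, has a dense orbit. Schubert varieties are normal \cite{RR}, so only the orbit is in question. Beyond this, we use only the basic facts that an orbit is open in its closure and that its dimension is the codimension of the stabilizer.

\subsection{Main results}

We keep the notation of \cite{Min}. Put $x_j:=b_{u^{-1}(j)}$. The word $[u,I,J]$ is $x_1x_2\cdots x_n$ with a separator, written $i$, placed after $x_j$ for each $j\in[n-1]-I$. It contains a given \textbf{pattern} if one of its subsequences becomes that pattern after a strictly increasing relabelling of the numbers, separators being left unchanged. Otherwise it \textbf{avoids} the pattern.

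\begin{theorem}[{Min \cite[Theorem 1.1]{Min}}]\label{thm:main}
Let $I,J\subseteq[n-1]$, and let $u$ and $w$ be the shortest and the longest element of a double coset in $W_I\backslash W/W_J$. The variety $X(wW_J)$ is $L_I$-spherical exactly when $[u,I,J]$ avoids all of
\begin{enumerate}
\item[(P1)] $321$, $3412$, $3i312$, $231i1$, $2i21i1$;
\item[(P2)] $44123$, $3312i2$, $33ii12$, $22ii1i1$, $23411$, $23ii11$, $2i2311$, $2i2ii11$;
\item[(P3)] $3331122$, $22211i11$, $2233111$, $22i22111$;
\item[(P4)] $244113$, $233112$, $221211$, $221311$, $331322$, $331422$.
\end{enumerate}
\end{theorem}

The proof passes through two further conditions. A \textbf{run} of a word is a maximal string of equal consecutive numbers, uninterrupted by $i$. We regard a run $p$ of $[u,I,J]$ as a subset of $[n]$, write $x_p$ for its value, and order the runs from left to right. Since $u$ is shortest in $W_Iu$, we have $u^{-1}(j)<u^{-1}(j+1)$ for $j\in I$. So the numbers weakly increase as long as no separator intervenes. Hence the runs are the nonempty fibers of $j\mapsto(a_j,x_j)$, and
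\begin{equation}\label{eq:sep}
\text{if $p<q$ and $x_p\geq x_q$, then an $i$ stands between $p$ and $q$.}
\end{equation}

The \textbf{run graph} $\Gamma(u,I,J)$ has the runs as vertices. The vertex $p$ has \textbf{weight} $d_p:=|p|$, and there is an edge $p\to q$ whenever $p<q$ and $x_p>x_q$. Neighbors and cycles are understood without regard to orientation, and a \textbf{leaf} is a vertex with exactly one neighbor. A vertex is \textbf{light} if its weight is $1$, and \textbf{heavy} otherwise. Call a weighted graph \textbf{admissible} if
\begin{enumerate}
\item[(A1)] it is a forest;
\item[(A2)] a heavy vertex has at most two neighbors;
\item[(A3)] a vertex of weight at least $3$ has at most one heavy neighbor;
\item[(A4)] of two adjacent heavy vertices, at least one is a leaf.
\end{enumerate}

For $K\subseteq[n]$, let $\inv(K)$ count the pairs $j<k$ in $K$ with $x_j>x_k$. Let $\run(K)$ count the pairs $j\leq k$ in $K$ that lie in a common run. With $c_p:=|K\cap p|$, we have
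\begin{equation}\label{eq:counts}
\inv(K)=\sum_{p\to q}c_pc_q,\qquad \run(K)=\sum_p\binom{c_p+1}{2}.
\end{equation}
Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:four}
In the setting of Theorem \ref{thm:main}, the following are equivalent.
\begin{itemize}
\item[(a)] $X(wW_J)$ is $L_I$-spherical.
\item[(b)] $\inv(K)<\run(K)$ for every nonempty $K\subseteq[n]$.
\item[(c)] $[u,I,J]$ avoids the patterns {\rm (P1)--(P4)}.
\item[(d)] $\Gamma(u,I,J)$ is admissible.
\end{itemize}
\end{theorem}

For instance, take $I=\{2,3,5,6\}$, $J=\{1,4,6\}$ and $u^{-1}=3167245$. The word is $2i144i133$, and its run graph is the path
\[
1\longleftarrow 2\longrightarrow 1\longleftarrow 44\longrightarrow 33
\]
with weights $1,1,1,2,2$. It is admissible, so the variety is spherical. Doubling the middle vertex violates (A4). Correspondingly, the word $2i144i1133$ contains $244113$.

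Condition (d) also explains a symmetry, which in \cite{Min} is checked pattern by pattern.

\begin{corollary}[{\cite[Corollary 1.2]{Min}}]\label{cor:sym}
$X(wW_J)$ is $L_I$-spherical if and only if $X(w^{-1}W_I)$ is $L_J$-spherical.
\end{corollary}

\subsection{Comparisons with the literature}\label{sub:lit}

To our knowledge, the only earlier proof of Theorem \ref{thm:main} is Min's. It rests on excellent filtrations and standard monomial theory. Pairs of Lakshmibai-Seshadri monomials of equal weight are constructed case by case, $u$ is factored into bigrassmannian permutations, and the last step appeals to \cite{HL}. None of these steps occurs below. The paper \cite{Min} also proves a criterion in terms of a single line bundle on $G/B$ and a corollary on ordinary permutation patterns, which we do not revisit.

Several of our ideas have precedents. The passage to a linear action in Lemma \ref{lem:chart} is modelled on a theorem of D.~Panyushev \cite{Pan}, which computes the complexity of $G/P\times G/Q$ from a module over the intersection of two Levi subgroups. That theorem corresponds to the case where the Schubert variety is the whole flag variety. For $J=\emptyset$, our chart is a translate of the one used in \cite{GHY2} to reduce to a torus action. E.~Ponomareva \cite{Pon} studied Panyushev's module through block matrices, and the rational function in Lemma \ref{lem:corner} is the ``triangle'' invariant of that paper. A dimension count as an obstruction to Levi-sphericality appears in \cite{BHY}. For permutations, it is well known that avoiding $321$ and $3412$ means that the inversion graph is a forest; see \cite[\S 2.2]{AH}.

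The modules that arise here are representation spaces of quivers, and their classification is not new. J.~M\"uller and M.~Reineke \cite[Theorem 4.2]{MR} determined the spherical ones, and the four configurations excluded by (A1)--(A4) appear in their proof. That proof uses Kac's theorem on indecomposable representations and the Brion--Vinberg finiteness theorem. As they note, the answer can also be extracted from the general classification of spherical modules \cite{Kac,BR,Lea}. We do not use any of these results. What is added here is the link between Schubert varieties and run graphs, the translation of the patterns, and a direct treatment of the modules by taking corners and removing leaves.

\subsection{Organization}

In \S\ref{sec:chart}, the Schubert variety is replaced by a module. In \S\ref{sec:nec}, we show (a) $\Rightarrow$ (b) $\Rightarrow$ (c). In \S\ref{sec:suf}, we show (c) $\Rightarrow$ (d) $\Rightarrow$ (a), and then deduce the theorems and the corollary.

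\section{Modules of weighted graphs}\label{sec:chart}

Let $\Gamma$ be a finite simple graph with oriented edges and positive integer weights $d_p$ on its vertices. Define
\[
G_\Gamma:=\prod_p GL_{d_p},\qquad
V_\Gamma:=\bigoplus_{p\to q}\Mat_{d_p\times d_q},\qquad
(g\cdot A)_{pq}:=g_pA_{pq}g_q^{-1}.
\]
We call $\Gamma$ \textbf{spherical} if $V_\Gamma$ is $G_\Gamma$-spherical. To test this, we are free to choose upper or lower triangular matrices at each vertex separately.

\begin{lemma}[Chart]\label{lem:chart}
$X(wW_J)$ is $L_I$-spherical if and only if $\Gamma=\Gamma(u,I,J)$ is spherical.
\end{lemma}

\begin{proof}
Write $X=X(wW_J)$ and $o=uP_J\in X$. Divide the matrix units $E_{jk}$ with $a_j\leq a_k$, which span the Lie algebra of $P_I$, into three classes:
\begin{align*}
\mathfrak h&:=\langle E_{jk}\mid a_j\leq a_k,\ x_j\leq x_k\rangle,\\
\mathfrak n&:=\langle E_{jk}\mid a_j=a_k,\ x_j>x_k\rangle,\\
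V&:=\langle E_{jk}\mid a_j<a_k,\ x_j>x_k\rangle.
\end{align*}
The group $uP_Ju^{-1}$ is defined by $g_{jk}=0$ for $x_j>x_k$. Hence the stabilizer of $o$ in $P_I$ is $H:=G\cap\mathfrak h$, and \eqref{eq:closure} gives $\dim X=\dim\mathfrak n+\dim V$.

Both $\mathfrak n$ and $\mathfrak n+V$ are closed under multiplication and consist of nilpotent matrices. So $N:=1+\mathfrak n$ and $U:=1+\mathfrak n+V$ are subgroups of $P_I$, and $U\cap H=\{1\}$. Since $\mathfrak nV\subseteq V$, the map $(\nu,A)\mapsto\nu(1+A)=\nu+\nu A$ is a bijection $N\times V\to U$. Therefore
\[
\varphi:N\times V\to X,\qquad (\nu,A)\mapsto\nu(1+A)\,o
\]
is an injective morphism. By dimension, its image is dense.

Embed $G_\Gamma$ in $G$ as the block diagonal matrices with one block for each run. It lies in $H$, and it normalizes $N$ and $V$. By \eqref{eq:sep}, $V$ under conjugation is the module $V_\Gamma$. Let $B_\Gamma$ be the group of lower triangular matrices in $G_\Gamma$. If $a_j=a_k$ and $j,k$ lie in different runs, then $j>k$ is equivalent to $x_j>x_k$. Thus $NB_\Gamma$ is the group of all lower triangular matrices in $L_I$, a Borel subgroup of $L_I$. For $\nu'\in N$ and $g\in B_\Gamma$,
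\[
\nu'g\,\varphi(\nu,A)=\varphi(\nu'g\nu g^{-1},\,gAg^{-1}).
\]
So the $NB_\Gamma$-orbit of $\varphi(\nu,A)$ is $\varphi(N\times B_\Gamma\cdot A)$. Its codimension in $X$ equals the codimension of $B_\Gamma\cdot A$ in $V$. A dense orbit in $X$ is open and so meets the image of $\varphi$. The lemma follows.
\end{proof}

\section{Non-sphericality from patterns}\label{sec:nec}

\subsection{Corners}

A group with a dense orbit has at least the dimension of the space. We apply this to submatrices.

\begin{lemma}\label{lem:corner}
If $\Gamma=\Gamma(u,I,J)$ is spherical, then $\inv(K)<\run(K)$ for every nonempty $K\subseteq[n]$.
\end{lemma}

\begin{proof}
Suppose first that $p\to q\to r$. Then also $p\to r$. When all components of $g$ are lower triangular, $g$ multiplies the top right entries of $A_{pq}A_{qr}$ and of $A_{pr}$ by the same scalar $(g_p)_{11}/(g_r)_{d_rd_r}$. The ratio of these two entries is a nonconstant invariant rational function, which rules out a dense orbit.

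So no vertex has both an incoming and an outgoing edge. Use the Borel subgroup in which $g_p$ is lower triangular if $p$ has an outgoing edge, and upper triangular otherwise. Put $c_p=|K\cap p|$. Let $\bar A_{pq}$ and $\bar g_p$ be the upper left corners of $A_{pq}$ and $g_p$, of sizes $c_p\times c_q$ and $c_p\times c_p$. On an edge $p\to q$, the matrix $g_p$ is lower triangular and $g_q$ is upper triangular. Hence the corner of $g_pA_{pq}g_q^{-1}$ is $\bar g_p\bar A_{pq}\bar g_q^{-1}$.

It follows that the group of all $\bar g$ has a dense orbit in the space of all $\bar A$. By \eqref{eq:counts}, the group has dimension $\run(K)$ and the space has dimension $\inv(K)$. The one-dimensional subgroup in which all $\bar g_p$ are the same scalar acts trivially. Therefore $\inv(K)\leq\run(K)-1$.
\end{proof}

\subsection{Counting inversions}

\begin{lemma}\label{lem:count}
If $[u,I,J]$ contains one of the patterns {\rm (P1)--(P4)}, then $\inv(K)\geq\run(K)$ for some nonempty $K\subseteq[n]$.
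\end{lemma}

\begin{proof}
Let $K$ be the set of positions of the numbers in an occurrence of the pattern. Entries in different runs of the pattern lie in different runs of $[u,I,J]$. So $\run(K)\leq\sum\binom{m+1}{2}$, where $m$ ranges over the run lengths of the pattern. This gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
patterns & run lengths & $\run(K)$ & $\inv(K)$\\
\hline
$321$ & $1,1,1$ & $\leq 3$ & $3$\\
the rest of (P1) & $1,1,1,1$ & $\leq 4$ & $4$\\
(P2), without $ii$ & $2,1,1,1$ & $\leq 6$ & $6$\\
(P3) & $3,2,2$ & $\leq 12$ & $12$\\
(P4) & $2,2,1,1$ & $\leq 8$ & $8$\\
(P2), with $ii$ & $2,1,1$ & $\leq 5$ & $4$\\
\hline
\end{tabular}
\end{center}
Only the last row needs more. In those four patterns, both numbers before $ii$ exceed both numbers after it. In $[u,I,J]$, some number stands between the two separators. It is either smaller than both of the earlier numbers or larger than both of the later ones. Adding its position to $K$ raises $\inv(K)$ by at least $2$ and $\run(K)$ by $1$.
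\end{proof}

\section{Sphericality of forests}\label{sec:suf}

\subsection{From patterns to forests}

\begin{lemma}\label{lem:forest}
If $[u,I,J]$ avoids {\rm (P1)--(P4)}, then $\Gamma(u,I,J)$ is admissible.
\end{lemma}

\begin{proof}
Since $321$ is avoided, we have the following.
\begin{itemize}
\item[($*$)] The neighbors of a vertex all lie on the same side of it, and their values weakly increase from left to right.
\end{itemize}
We show that a failure of (A1), (A2), (A3) or (A4) produces a pattern. In each case the separators are supplied by \eqref{eq:sep}.

$\bullet$ (A1) Let $p$ be the leftmost vertex of a cycle, and let $r<s$ be its two neighbors on the cycle. Let $q\neq p$ be the other neighbor of $r$ on the cycle. By ($*$), applied at $p$ and at $r$,
\[
p<q<r<s,\qquad x_r\leq x_s<x_p\leq x_q.
\]
One entry from each run gives $3412$, $3i312$, $231i1$ or $2i21i1$.

$\bullet$ (A2) Let a heavy vertex $p$ have neighbors $q<r<s$, so that $x_q\leq x_r\leq x_s$. Take two entries from $p$ and one from each neighbor. Depending on the side on which $p$ lies and on which equalities hold, we obtain one of
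\[
\begin{matrix}
44i123, & 33i12i2, & 33i1i12, & 22i1i1i1,\\
234i11, & 23i3i11, & 2i23i11, & 2i2i2i11.
\end{matrix}
\]
These contain the eight patterns (P2), in the order listed.

$\bullet$ (A3) Let a vertex $p$ of weight at least $3$ have heavy neighbors $q<r$, so that $x_q\leq x_r$. Take three entries from $p$ and two from each neighbor. We obtain $3331122$ or $22211i11$ if $p<q$, and $2233111$ or $22i22111$ if $p>r$.

$\bullet$ (A4) Let $q\to r$ join two heavy vertices, neither of which is a leaf. By ($*$), there are further edges $q\to s$ and $p\to r$. By (A1), the four vertices are distinct, and none of $\{p,s\}$, $\{p,q\}$, $\{r,s\}$ is an edge. So in each of these three pairs, the left run has the weakly smaller value. Take two entries from each of $q,r$ and one from each of $p,s$.

If $p<s$, then $x_r<x_p\leq x_s<x_q$. This forces $p<q<r<s$, and we obtain $244113$ or $233112$. If $s<p$, then $q<s<p<r$. This forces $x_s\leq x_r<x_q\leq x_p$, and we obtain $221211$, $221311$, $331322$ or $331422$.
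\end{proof}

\subsection{Removal of leaves}

Let $\Gamma$ be any weighted graph as in \S\ref{sec:chart}, and let $p$ be a leaf with neighbor $q$. Form $\Gamma'$ by deleting $p$ and replacing $q$ with $d_q$ light vertices. Each new vertex is joined to the remaining neighbors of $q$, with the same orientations as $q$ was.

\begin{lemma}[Leaf removal]\label{lem:leaf}
If $\Gamma'$ is spherical, then so is $\Gamma$.
\end{lemma}

\begin{proof}
Let $M$ be the space of matrices on the edge between $p$ and $q$. Cut the matrices on the other edges at $q$ into their $d_q$ rows or columns. This identifies $V_\Gamma$ with $M\oplus V_{\Gamma'}$, and $G_{\Gamma'}$ with $T_q\times\prod_{r\neq p,q}GL_{d_r}$, where $T_q\subseteq GL_{d_q}$ is the diagonal torus.

Choose a Borel subgroup $B_\Gamma=\prod_r B_r$ that is lower triangular at the tail of this edge and upper triangular at its head. Then $B_{\Gamma'}:=T_q\times\prod_{r\neq p,q}B_r$ is a Borel subgroup of $G_{\Gamma'}$. Let $E\in M$ have ones on the main diagonal and zeros elsewhere. By Gaussian elimination, $B_\Gamma\cdot E$ contains every matrix whose leading principal minors are nonzero. So it is dense in $M$.

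Every $g\in B_{\Gamma'}$ extends to an element of $B_\Gamma$ that fixes $E$: take $g_p$ diagonal, agreeing with $g_q\in T_q$ in the first $\min(d_p,d_q)$ entries. Now let $A\in V_{\Gamma'}$ have a dense $B_{\Gamma'}$-orbit. The closure of $B_\Gamma\cdot(E,A)$ contains $\{E\}\times V_{\Gamma'}$. Being $B_\Gamma$-stable, it contains $(B_\Gamma\cdot E)\times V_{\Gamma'}$, and so it is all of $V_\Gamma$.
\end{proof}

For instance, removing the last vertex of a path with weights $3,2,5$ leaves a path with weights $1,3,1$. One more removal leaves a star with four light vertices. The next proof shows that it always works to remove a heaviest leaf.

\begin{lemma}\label{lem:admissible}
Every admissible weighted graph $\Gamma$ is spherical.
\end{lemma}

\begin{proof}
We use induction on the total weight. If there is no edge, then $V_\Gamma=0$. Otherwise, let $p$ have the largest weight among the leaves, and let $q$ be its neighbor. The graph $\Gamma'$ has smaller total weight. By Lemma \ref{lem:leaf}, it suffices to show that $\Gamma'$ is admissible.

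If $q$ is light or is a leaf, then $\Gamma'$ is a subgraph of $\Gamma$ apart from isolated vertices, so it is admissible. Otherwise, by (A2), $q$ has exactly one further neighbor $r$. Then $\Gamma'$ arises by deleting $p$ and $q$ and attaching $d_q$ light leaves to $r$. In particular, it is a forest.

$\bullet$ (Case 1) $r$ is light: Every heavy vertex of $\Gamma'$ has the same neighbors as it had in $\Gamma$. So (A2)--(A4) still hold.

$\bullet$ (Case 2) $r$ is heavy: By (A4), $r$ is a leaf. The choice of $p$ gives $d_p\geq d_r\geq 2$, and then (A3) gives $d_q=2$. So the component $\{p,q,r\}$ is replaced by a path with weights $1,d_r,1$, which is admissible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:four}]
Lemmas \ref{lem:chart} and \ref{lem:corner} give (a) $\Rightarrow$ (b). Lemma \ref{lem:count} gives (b) $\Rightarrow$ (c), and Lemma \ref{lem:forest} gives (c) $\Rightarrow$ (d). Lemmas \ref{lem:admissible} and \ref{lem:chart} give (d) $\Rightarrow$ (a). Theorem \ref{thm:main} is the equivalence of (a) and (c).
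\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
The vertices of $\Gamma(u,I,J)$ are the nonempty fibers of $j\mapsto(a_j,b_{u^{-1}(j)})$. The fibers over $(a,b)$ and $(a',b')$ are adjacent exactly when $(a-a')(b-b')<0$. The shortest and longest elements of $W_Ju^{-1}W_I$ are $u^{-1}$ and $w^{-1}$, and $\Gamma(u^{-1},J,I)$ is described in the same way by $k\mapsto(b_k,a_{u(k)})$. The substitution $j=u(k)$ identifies the two weighted graphs up to orientation. Condition (d) does not involve the orientation.
\end{proof}

\section*{Acknowledgements and AI disclosure}

The statements of Theorem \ref{thm:main} and Corollary \ref{cor:sym}, including the list of patterns, are due to Jaewon Min. Other debts are recorded in \S\ref{sub:lit}. This paper was written by an AI system. No proof in it relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{AH} H.~Acan and P.~Hitczenko, \emph{On random trees obtained from permutation graphs}, arXiv:1406.3958.

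\bibitem{BR} C.~Benson and G.~Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra \textbf{181} (1996), 152--186.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BHY} D.~Brewster, R.~Hodges and A.~Yong, \emph{Proper permutations, Schubert geometry, and randomness}, arXiv:2012.09749.

\bibitem{CS} M.~B.~Can and P.~Saha, \emph{Applications of homogeneous fiber bundles to the Schubert varieties}, Geom. Dedicata \textbf{217} (2023).

\bibitem{GHY1} Y.~Gao, R.~Hodges and A.~Yong, \emph{Classification of Levi-spherical Schubert varieties}, arXiv:2104.10101.

\bibitem{GHY2} Y.~Gao, R.~Hodges and A.~Yong, \emph{Levi-spherical Schubert varieties}, arXiv:2305.00555.

\bibitem{HL} R.~Hodges and V.~Lakshmibai, \emph{A classification of spherical Schubert varieties in the Grassmannian}, arXiv:1809.08003.

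\bibitem{HY} R.~Hodges and A.~Yong, \emph{Coxeter combinatorics and spherical Schubert geometry}, J. Lie Theory \textbf{32} (2022).

\bibitem{Kac} V.~G.~Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem{Kar} P.~Karuppuchamy, \emph{On Schubert varieties}, Comm. Algebra \textbf{41} (2013), 1365--1368.

\bibitem{Lea} A.~S.~Leahy, \emph{A classification of multiplicity free representations}, J. Lie Theory \textbf{8} (1998), 367--391.

\bibitem{Min} J.~Min, \emph{Spherical Schubert varieties in $GL_n/P$}, arXiv:2611.00321.

\bibitem{MR} J.~M\"uller and M.~Reineke, \emph{Spherical representation spaces of quivers}, arXiv:2503.05407.

\bibitem{Pan} D.~I.~Panyushev, \emph{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. \textbf{68} (1993), 455--468.

\bibitem{Pon} E.~Ponomareva, \emph{Classification of double flag varieties of complexity $0$ and $1$}, arXiv:1204.1988.

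\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\end{thebibliography}

\end{document}
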